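\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\tilde{\mathbf X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs in the general theory of nonlinear locally stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the two principal theorems of Dahlhaus, Richter and Wu on nonlinear locally stationary processes. The invariance principle is reduced to the case of independent summands by one maximal inequality. The derivative process of a contractive Markov model is obtained by applying Banach's fixed point theorem to the difference quotient. Both proofs need fewer assumptions than the original ones. One clause of the second theorem, the geometric decay of the dependence measure of the derivative in the top moment order, is shown to be false. It is proved for every smaller order.
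\end{abstract}

\section{Introduction}

A locally stationary process behaves, near each point $u$ of rescaled time, like a stationary process $\tilde X_t(u)$. For linear processes this idea can be expressed through time-varying spectra (cf.\ \cite{D97}). For nonlinear processes one usually writes $\tilde X_t(u)$ as a function of i.i.d.\ innovations and works with the functional dependence measure (cf.\ \cite{Wu05}, \cite{WZ11}). Bias calculations call in addition for the derivative process $\partial_u\tilde X_t(u)$, introduced for ARCH models in \cite{DS06}.

Dahlhaus, Richter and Wu \cite{DRW} combined these concepts in a general theory with two parts. The first consists of limit theorems, the strongest being an invariance principle under second moments (their Theorem 2.9; all numbers refer to the arXiv version). The second shows that contractive Markov models have a continuously differentiable stationary approximation (their Theorem 4.8, which builds on their Theorem 4.6).

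Related Gaussian approximations and invariance principles were obtained in \cite{WZ11}, in \cite{MS23} by decoupling blocks, and recently in \cite{HR26} by big and small blocks. They give rates or cover more general state spaces, but they need more than two moments and so do not contain the theorem of \cite{DRW}. Differentiability in a parameter was studied for stochastic recurrence equations in spaces of continuous functions in \cite{SM06}, and for invariant distributions in \cite{T17}.

In this paper we give simpler proofs of both theorems, using no result of \cite{DRW}. For the first, we condition each observation on the innovations of its own block. The block sums are then independent, and no conditional variances have to be computed. For the second, we solve a linear recursion for the difference quotient as a continuous function of two variables and evaluate it on the diagonal. No convergence of derivatives has to be shown.

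There is one statement which we cannot reprove. Theorem 4.8(i) of \cite{DRW} includes a geometric bound for the dependence measure of the derivative in $L^q$, where $q$ is the moment order of the assumptions. We give a counterexample to this bound and prove it in $L^r$ for all $r<q$. Every other assertion of the two theorems is proved in full.

The tools are classical. The projection method goes back to \cite{H79} (see also \cite{PU06}), and the bound by a sum of minima in Lemma \ref{lem:max} appears in similar form in \cite{DRW} and \cite{PR22}. Conditioning on finitely many innovations is a standard device (cf.\ \cite{B99}), and the closest use of blocks is in \cite{MS23}. Contraction arguments in $L^q$ for stationary solutions can be found in \cite{WS04} and \cite{DW08}. The linear equation for a difference quotient is Hadamard's device from ordinary differential equations (cf.\ \cite{Ha64}, Chapter V). Our contribution is the way these tools are combined, together with the counterexample.

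Section \ref{sec:clt} contains the invariance principle and Section \ref{sec:markov} the results on Markov models. Section \ref{sec:concl} concludes. The proofs are in Supplement A and the counterexample is in Supplement B.

\section{The invariance principle for locally stationary processes}\label{sec:clt}

Let $\eps_t$, $t\in\IZ$, be i.i.d., $\sF_t:=(\eps_t,\eps_{t-1},\dots)$ and $\|W\|_q:=(\IE|W|^q)^{1/q}$. For $W_t=H_t(\sF_t)$, let $W_t^{*s}$ be the variable obtained when $\eps_s$ is replaced by an independent copy $\eps_s^*$. The functional dependence measure is
\[
\delta_q^W(k):=\sup_t\|W_t-W_t^{*(t-k)}\|_q,\qquad k\ge0 .
\]

\begin{assumption}[Stationary approximation and dependence]\label{ass:A}
Let $X_{t,n}$, $t=1,\dots,n$, and $\tilde X_t(u)=H(u,\sF_t)$, $u\in[0,1]$, be square integrable.
\begin{enumerate}
\item[(A1)] The map $u\mapsto\tilde X_0(u)$ is continuous in $L^2$, and $\delta(k):=\sup_u\delta_2^{\tilde X(u)}(k)$ is summable.
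\item[(A2)] With $e_n:=\max_{1\le t\le n}\|X_{t,n}-\tilde X_t(t/n)\|_2$, one of the following holds:
\begin{enumerate}
\item[(a)] $\sqrt n\,e_n\to0$;
\item[(b)] $e_n\to0$, $X_{t,n}=H_{t,n}(\sF_t)$, and $\delta'(k):=\sup_n\delta_2^{X_{\cdot,n}}(k)$ is summable.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{theorem}[Invariance principle]\label{thm:clt}
Let Assumption \ref{ass:A} hold. Then the series $\sigma^2(v):=\sum_{k\in\IZ}\Cov(\tilde X_0(v),\tilde X_k(v))$ converges absolutely, and in $D[0,1]$
\[
\Big\{\frac1{\sqrt n}\sum_{t=1}^{\lfloor nu\rfloor}(X_{t,n}-\IE X_{t,n})\Big\}_{0\le u\le1}\dto\Big\{\int_0^u\sigma(v)\,dB(v)\Big\}_{0\le u\le1},
\]
where $B$ is a standard Brownian motion.
\end{theorem}

\begin{remark}[Comparison of the assumptions]\label{rem:comp}
Theorem 2.9 of \cite{DRW} assumes, for some $q\ge2$ and $0<\alpha\le1$, that $\tilde X_0(u)$ is bounded in $L^q$ and
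\begin{equation}\label{eq:S1}
\|\tilde X_t(u)-\tilde X_t(v)\|_q\le C|u-v|^\alpha,\qquad\|X_{t,n}-\tilde X_t(t/n)\|_q\le Cn^{-\alpha},
\end{equation}
that $\sup_u\delta_q^{\tilde X(u)}$ is summable, and that either $\alpha>1/2$ or $\sup_n\delta_q^{X_{\cdot,n}}$ is summable. These conditions imply Assumption \ref{ass:A}. That theorem also assumes (S2), namely continuous paths and $\sup_u|\tilde X_0(u)|\in L^q$. Remark 4.3 of \cite{DRW} suggests that (S2) is needed for the Lindeberg condition, but we do not use it.
\end{remark}

\textbf{Functionals of the process:} The theorem of \cite{DRW} also covers $g(X_{t,n},\dots,X_{t-d+1,n})$, $t\ge d$, where $|g(y)-g(y')|\le C|y-y'|_1(1+|y|_1^M+|y'|_1^M)$ and the conditions of Remark \ref{rem:comp} hold with $q\ge2(M+1)$. This case is contained in Theorem \ref{thm:clt} as well. For vectors $Z,Z'$ bounded in $L^q$, H\"older's inequality gives $\|g(Z)-g(Z')\|_2\le C'\|\,|Z-Z'|_1\|_q$. Hence \eqref{eq:S1} holds in $L^2$ for the transformed array and its approximation $g(\tilde X_t(u),\dots,\tilde X_{t-d+1}(u))$. Their dependence measures at lag $k$ are at most $C'$ times the sum of the original ones at the nonnegative lags among $k-d+1,\dots,k$, and so remain summable. The first $d-1$ terms may be defined as their approximations, which does not affect the limit.

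\section{Derivative processes of nonlinear Markov models}\label{sec:markov}

Fix $p\in\IN$. For a sequence $(Z_t)$ we write $\mathbf Z_{t-1}:=(Z_{t-1},\dots,Z_{t-p})$. Let $G_\eps(y,u)$ be a measurable real function of $(\eps,y,u)\in\IR\times\IR^p\times[0,1]$, and let $\partial_1G$, $\partial_2G$ denote its derivatives in $y$ and $u$. We consider the recursion
\begin{equation}\label{eq:X}
\tilde X_t(u)=G_{\eps_t}(\bX_{t-1}(u),u),\qquad t\in\IZ,
\end{equation}
and its formal derivative
\begin{equation}\label{eq:D}
D_t(u)=\big\langle\partial_1G_{\eps_t}(\bX_{t-1}(u),u),\mathbf D_{t-1}(u)\big\rangle+\partial_2G_{\eps_t}(\bX_{t-1}(u),u).
\end{equation}
Let $q>0$ and $q':=\min\{q,1\}$. Let $\chi_1,\dots,\chi_p>0$ satisfy $\kappa:=\sum_j\chi_j<1$, and put $|z|_\chi:=(\sum_j\chi_j|z_j|^{q'})^{1/q'}$.

\begin{assumption}[Recursion function]\label{ass:G}
There are nonnegative variables $L_t=L(\eps_t)$ and $M_t=M(\eps_t)$ with $\|L_0\|_q\le1$ and $\|M_0\|_q<\infty$ such that, for all $y,y',u$:
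\begin{enumerate}
\item[(G1)] $G_\eps$ is continuous, $|G_\eps(0,u)|\le M(\eps)$ and $|G_\eps(y,u)-G_\eps(y',u)|\le L(\eps)|y-y'|_\chi$.
\item[(G2)] $G_\eps$ is continuously differentiable and $|\partial_2G_\eps(y,u)|\le M(\eps)(1+|y|_1)$.
\item[(G3)] $|\partial_iG_\eps(y,u)-\partial_iG_\eps(y',u)|_1\le M(\eps)|y-y'|_1$ for $i=1,2$.
\end{enumerate}
\end{assumption}

Condition (G1) is (L2) of \cite{DRW}, after moving the reference point to $0$ and slightly enlarging any weights that vanish. Their condition (L3) implies (G2) and (G3). It also contains a further requirement, a choice between (L3)(a) and (L3)(b), which we do not need.

\begin{theorem}[Existence of derivative processes]\label{thm:der}
\leavevmode
\begin{enumerate}
\item[(i)] Under (G1), equation \eqref{eq:X} has a solution $\tilde X_t(u)=H(u,\sF_t)$ which is continuous in $u$ and satisfies $\sup_u|\tilde X_0(u)|\in L^q$. For each $u$ it is the a.s.\ unique stationary solution. Moreover $\sup_u\delta_q^{\tilde X(u)}(k)\le C\rho^k$ for some $C>0$, $\rho\in(0,1)$.
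\item[(ii)] Under (G1) and (G2), the paths $u\mapsto\tilde X_t(u)$ are a.s.\ continuously differentiable. The derivative $D_t(u)$ has the form $\tilde H(u,\sF_t)$ and satisfies $\sup_u|D_0(u)|\in L^q$. For each $u$ it is the a.s.\ unique stationary solution of \eqref{eq:D}.
\item[(iii)] Under (G1)--(G3), for each $r\in(0,q)$ there are $C>0$, $\rho\in(0,1)$ with
\[
\sup_u\delta_r^{D(u)}(k)\le C\rho^k .
\]
If $\partial_1G_\eps(y,u)$ does not depend on $y$, then $r=q$ is allowed.
\end{enumerate}
\end{theorem}

Both processes are ergodic, being functions of an i.i.d.\ sequence. By uniqueness, $\tilde X_t(\cdot)$ is a modification of any family of stationary solutions constructed separately for each $u$. Thus Theorem \ref{thm:der} contains Theorems 4.6 and 4.8 of \cite{DRW}, except that the latter asserts (iii) with $r=q$ in all cases. The next result shows that this exception cannot be removed.

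\begin{proposition}[Failure in the top moment order]\label{prop:ce}
There is a model with $p=1$ and $q=2$ which satisfies Assumption \ref{ass:G}, and all of (L1)--(L4) in \cite{DRW}, such that $\delta_2^{D(u)}(k)\ge c\,k^{-1/2}$ for some $c>0$, all $u$ and all $k\ge2$.
\end{proposition}

\textbf{The nonstationary process:} Put $X_{t,n}:=\tilde X_t(0)$ for $t\le0$ and
\[
X_{t,n}:=G_{\eps_t}(X_{t-1,n},\dots,X_{t-p,n},t/n),\qquad t=1,\dots,n .
\]

\begin{corollary}\label{cor}
Let (G1) hold and put $\omega(h):=\sup_{|u-v|\le h}\|\tilde X_0(u)-\tilde X_0(v)\|_q$. Then $\omega(h)\to0$ as $h\to0$, with $\omega(h)=O(h)$ under (G2). For some $C>0$, $\rho\in(0,1)$,
\[
\max_{1\le t\le n}\|X_{t,n}-\tilde X_t(t/n)\|_q\le C\omega(p/n),\qquad\sup_n\delta_q^{X_{\cdot,n}}(k)\le C\rho^k .
\]
In particular, (G1) with $q\ge2$ already implies the conclusion of Theorem \ref{thm:clt}.
\end{corollary}

\section{Concluding Remarks}\label{sec:concl}

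The proof of the invariance principle in \cite{DRW} truncates the series of projections, shifts indices to obtain a martingale, and bounds the boundary terms. It then finds the limit of the conditional variances by a dyadic partition and the ergodic theorem. Independent block sums make these steps unnecessary. Their Lindeberg condition follows from the compactness of $[0,1]$.

For the derivative process, \cite{DRW} first solves \eqref{eq:D} separately. It then shows that the backward iterates of \eqref{eq:X} form a Cauchy sequence in $C^1[0,1]$, and finally identifies the two limits. Comparing the derivatives of two iterates creates products of dependent factors. This is why that proof needs Lipschitz derivatives of $G$ and a second contraction condition in $L^{q/2}$. The difference quotient solves a single linear equation, so our proof of differentiability has no such products. They occur only in Theorem \ref{thm:der}(iii), and Proposition \ref{prop:ce} shows that the loss they cause there is real. Accordingly, the condition (M3) asserted in Corollary 4.9 of \cite{DRW} should be read with an exponent $r<q$.

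\section{Supplement A}

\subsection{Proofs of Section \ref{sec:clt}}

In this subsection $\|\cdot\|:=\|\cdot\|_2$. We use two textbook results on weak convergence in $D[0,1]$.

\begin{enumerate}
\item[(F1)] \emph{Independent summands} (Prokhorov; a special case of \cite{JS03}, Theorem VIII.3.33). For each $n$ let $\zeta_{j,n}$, $1\le j\le n/m$, be independent and centered, where $m$ is fixed. Suppose that $\sum_j\IE[\zeta_{j,n}^2;|\zeta_{j,n}|>\eta]\to0$ for all $\eta>0$, and that $\sum_{j\le nu/m}\IE\zeta_{j,n}^2\to\int_0^us(v)^2dv$ for all $u$, with $s$ continuous. Then $\{\sum_{j\le nu/m}\zeta_{j,n}\}_u\dto\{\int_0^us\,dB\}_u$.
\item[(F2)] \emph{Approximation} (\cite{B99}, Theorem 3.2). Suppose that $U_{m,n}\dto U_m$ as $n\to\infty$, that $U_m\dto U$ as $m\to\infty$, and that $\lim_m\limsup_n\|\sup_u|V_n(u)-U_{m,n}(u)|\|=0$. Then $V_n\dto U$.
\end{enumerate}

Let $P_j:=\IE[\,\cdot\,|\sF_j]-\IE[\,\cdot\,|\sF_{j-1}]$. For $W_t=H_t(\sF_t)$ we have $P_{t-l}W_t=\IE[W_t-W_t^{*(t-l)}|\sF_{t-l}]$, and hence $\|P_{t-l}W_t\|\le\delta_2^W(l)$ (cf.\ \cite{Wu05}).

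\begin{lemma}[Maximal inequality]\label{lem:max}
Let $W_t$ be centered and $\sF_t$-measurable, with $\|P_{t-l}W_t\|\le a_l$ for $l\ge0$ and $\frac1n\sum_{t=1}^n\|W_t\|^2\le w^2$. Then
\[
\frac1{\sqrt n}\Big\|\max_{k\le n}\Big|\sum_{t=1}^kW_t\Big|\Big\|\le2\sum_{l\ge0}\min\{a_l,w\}.
\]
If $(a_l)$ is summable, the right side tends to $0$ as $w\to0$.
\end{lemma}

\begin{proof}
Since the tail field is trivial, $W_t=\sum_{l\ge0}P_{t-l}W_t$ in $L^2$. For fixed $l$ the $P_{t-l}W_t$ are martingale differences. By Doob's inequality, the maximum of their partial sums has norm at most $2(\sum_t\|P_{t-l}W_t\|^2)^{1/2}\le2\sqrt n\min\{a_l,w\}$. Now sum over $l$. The last claim is dominated convergence.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:clt}}]
Centering preserves Assumption \ref{ass:A}, so let all variables be centered. The quantity $n^{-1/2}\|\max_{k\le n}|\sum_{t\le k}(X_{t,n}-\tilde X_t(t/n))|\|$ is at most $\sqrt n\,e_n$. In case (b) it is also at most $2\sum_l\min\{\delta(l)+\delta'(l),e_n\}$, by Lemma \ref{lem:max}. In both cases it tends to $0$, so we may assume $X_{t,n}=\tilde X_t(t/n)$.

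\emph{Step 1: Independent blocks.} Fix $m$ and let $I_j:=\{(j-1)m+1,\dots,jm\}$. Put
\[
Y_t(u):=\IE[\tilde X_t(u)\,|\,\eps_s,\ s\in I_j],\qquad t\in I_j .
\]
If $t$ is the $i$-th element of its block, then $Y_t(u)$ is $\sF_t$-measurable and
\[
\|\tilde X_t(u)-Y_t(u)\|=\|\tilde X_0(u)-\IE[\tilde X_0(u)|\eps_0,\dots,\eps_{1-i}]\| .
\]
The right side is continuous in $u$ and decreases to $0$ as $i\to\infty$. By Dini's theorem its supremum $\eta_i$ over $u$ tends to $0$, and hence $w_m^2:=\frac2m\sum_{i\le m}\eta_i^2\to0$.

By independence, conditioning on a set of innovations is an orthogonal projection that commutes with every $P_j$. So $\|P_{t-l}(\tilde X_t(u)-Y_t(u))\|\le\delta(l)$. For all $n\ge m$ and all $u_1,\dots,u_n\in[0,1]$, Lemma \ref{lem:max} therefore gives
\begin{equation}\label{eq:key}
\frac1{\sqrt n}\Big\|\max_{k\le n}\Big|\sum_{t=1}^k\big(\tilde X_t(u_t)-Y_t(u_t)\big)\Big|\Big\|\le r_m:=2\sum_{l\ge0}\min\{\delta(l),w_m\},
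\end{equation}
and $r_m\to0$ as $m\to\infty$.

\emph{Step 2: The limit for fixed $m$.} Put $\sigma_m(u):=m^{-1/2}\|Y_1(u)+\dots+Y_m(u)\|$. The block sums $\xi_j:=\sum_{t\in I_j}Y_t(t/n)$, $j\le n/m$, are independent and centered. By uniform continuity in $L^2$, we have $\IE\xi_j^2=m\sigma_m^2(jm/n)+o(1)$ uniformly in $j$. Hence
\[
\frac1n\sum_{j\le nu/m}\IE\xi_j^2\to\int_0^u\sigma_m^2(v)\,dv .
\]
Each $Y_t(u)$ has the law of an element of $\{Y_i(v):1\le i\le m,\ v\in[0,1]\}$, which is a compact subset of $L^2$. So the $Y_t(u)^2$ are uniformly integrable, and so are the $\xi_j^2$. This gives the Lindeberg condition for $\xi_j/\sqrt n$. It also gives $\max_{t\le n}|Y_t(t/n)|=o_P(\sqrt n)$, so incomplete blocks are negligible. By (F1),
\[
U_{m,n}:=\Big\{\frac1{\sqrt n}\sum_{t\le nu}Y_t(t/n)\Big\}_u\dto U_m:=\Big\{\int_0^u\sigma_m\,dB\Big\}_u .
\]

\emph{Step 3: The limit $m\to\infty$.} Orthogonality of the projections gives
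\[
|\Cov(\tilde X_0(u),\tilde X_k(u))|\le\sum_{l\ge0}\delta(l)\delta(l+|k|),
\]
which is summable over $k\in\IZ$. Thus $m^{-1/2}\|\sum_{t\le m}\tilde X_t(u)\|$ converges boundedly to $\sigma(u)$. By \eqref{eq:key} with $n=m$ and $u_t=u$, so does $\sigma_m(u)$. Doob's inequality yields
\[
\IE\sup_u\Big|\int_0^u(\sigma_m-\sigma)\,dB\Big|^2\le4\int_0^1(\sigma_m-\sigma)^2dv\to0 .
\]
The theorem follows from (F2) and \eqref{eq:key} with $u_t=t/n$.
\end{proof}

\subsection{Proofs of Section \ref{sec:markov}}

The functional $\|\cdot\|_q^{q'}$ is subadditive, and $q/q'\ge1$. If $U=(U_1,\dots,U_p)$ is independent of $\eps_t$, Minkowski's inequality therefore gives
\begin{equation}\label{eq:K}
\big\|L_t|U|_\chi\big\|_q^{q'}\le\Big\|\sum_j\chi_j|U_j|^{q'}\Big\|_{q/q'}\le\sum_j\chi_j\|U_j\|_q^{q'} .
\end{equation}
We write $|\cdot|_\infty$ for the supremum norm.

\begin{lemma}[Contractive recursions]\label{lem:fix}
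\leavevmode
\begin{enumerate}
\item[(a)] Let $K$ be a compact metric space. Let $\Phi_t(z,w)=\Phi(\sF_t,z,w)$ be measurable, and continuous in $(z,w)\in\IR^p\times K$. Suppose that $|\Phi_0(0,\cdot)|_\infty\in L^q$ and $|\Phi_t(z,w)-\Phi_t(z',w)|\le L_t|z-z'|_\chi$. Then there is a $C(K)$-valued process $Z_t=h(\sF_t)$ with $|Z_0|_\infty\in L^q$ such that a.s.\ $Z_t(w)=\Phi_t(\mathbf Z_{t-1}(w),w)$ for all $t,w$.
\item[(b)] Let $\lambda\in(0,1)$, $c\ge0$, and let numbers $z_t\ge0$ satisfy $z_t\le c$ for $-p<t\le0$ and $z_t\le\sum_j\chi_jz_{t-j}+c\lambda^t$ for $t\ge1$. Then $z_t\le C\rho^t$, where $C$ and $\rho\in(0,1)$ depend only on $c,\lambda,\chi$.
\item[(c)] If $(E_t)_{t\in\IZ}$ is bounded in probability and $|E_t|\le L_t|\mathbf E_{t-1}|_\chi$ a.s.\ for all $t$, then $E_t=0$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the measurable maps $h:\IR^\IN\to C(K)$ with $|h(\sF_0)|_\infty\in L^q$, up to null sets. They form a complete metric space under $d(h,h'):=\|\,|h(\sF_0)-h'(\sF_0)|_\infty\|_q^{q'}$. Define
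\[
(Th)(\sF_0)(w):=\Phi_0\big(h(\sF_{-1})(w),\dots,h(\sF_{-p})(w),w\big).
\]
Then $T0$ lies in this space, and \eqref{eq:K} and stationarity give $d(Th,Th')\le\kappa\,d(h,h')$. Let $h=\lim_nT^n0$ be the fixed point of $T$.

(b) Choose $\rho\in[\lambda,1)$ with $\beta:=\sum_j\chi_j\rho^{-j}<1$, put $C:=c/(1-\beta)$, and use induction.

(c) Fix $n$. Put $\pi_t:=1$ for $t\le-n$ and $\pi_t:=L_t^{q'}\sum_j\chi_j\pi_{t-j}$ for $t>-n$. By induction, $|E_0|^{q'}\le\pi_0\max_{0\le j<p}|E_{-n-j}|^{q'}$. The maximum is bounded in probability. By independence $\IE\pi_t\le\sum_j\chi_j\IE\pi_{t-j}$ for $t>-n$, so (b) gives $\IE\pi_0\le C\rho^n$. Letting $n\to\infty$ shows $E_0=0$ a.s. The same argument applies at every time.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:der}}]
A star indicates that $\eps_0$ has been replaced by $\eps_0^*$.

(i) Apply Lemma \ref{lem:fix}(a) with $K=[0,1]$ and $\Phi_t=G_{\eps_t}$. Uniqueness follows from Lemma \ref{lem:fix}(c), applied to the difference of two stationary solutions. For $t\ge1$ we have $|\tilde X_t(u)-\tilde X_t^*(u)|\le L_t|\bX_{t-1}(u)-\bX^*_{t-1}(u)|_\chi$. So \eqref{eq:K} and Lemma \ref{lem:fix}(b) give the geometric decay, uniformly in $u$.

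(ii) For $(u,v)\in[0,1]^2$, let $A_t(u,v)$ and $B_t(u,v)$ be the averages of $\partial_1G_{\eps_t}$ and $\partial_2G_{\eps_t}$ along the segment from $(\bX_{t-1}(v),v)$ to $(\bX_{t-1}(u),u)$. That is,
\[
(A_t,B_t)(u,v):=\int_0^1(\partial_1G_{\eps_t},\partial_2G_{\eps_t})\big(s\bX_{t-1}(u)+(1-s)\bX_{t-1}(v),\,su+(1-s)v\big)\,ds .
\]
Both are continuous on $[0,1]^2$, and the fundamental theorem of calculus gives
\begin{equation}\label{eq:had}
\tilde X_t(u)-\tilde X_t(v)=\big\langle A_t(u,v),\bX_{t-1}(u)-\bX_{t-1}(v)\big\rangle+(u-v)B_t(u,v).
\end{equation}
Taking directional derivatives in (G1) shows $|\langle A_t(u,v),z\rangle|\le L_t|z|_\chi$. By (G2) we have $|B_t|_\infty\le M_t(1+\sum_{j=1}^p|\tilde X_{t-j}|_\infty)$, a product of two independent variables in $L^q$. So Lemma \ref{lem:fix}(a) applies with $K=[0,1]^2$. It yields a continuous function $Q_t$ on the square, with $|Q_0|_\infty\in L^q$, such that
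\begin{equation}\label{eq:Q}
Q_t(u,v)=\big\langle A_t(u,v),\mathbf Q_{t-1}(u,v)\big\rangle+B_t(u,v).
\end{equation}
Multiply \eqref{eq:Q} by $u-v$ and subtract it from \eqref{eq:had}. The stationary sequence
\[
E_t:=\sup_{u,v}|\tilde X_t(u)-\tilde X_t(v)-(u-v)Q_t(u,v)|
\]
then satisfies $E_t\le L_t|\mathbf E_{t-1}|_\chi$, and it vanishes by Lemma \ref{lem:fix}(c). Thus almost surely
\[
\tilde X_t(u)-\tilde X_t(v)=(u-v)\,Q_t(u,v)\qquad\text{for all }u,v .
\]
Since $Q_t$ is continuous, $\tilde X_t$ is continuously differentiable with derivative $D_t(u):=Q_t(u,u)$, and $|D_0|_\infty\le|Q_0|_\infty\in L^q$. On the diagonal, \eqref{eq:Q} is \eqref{eq:D}. Uniqueness follows again from Lemma \ref{lem:fix}(c).

(iii) We work at a fixed point $(u,u)$ and omit it; no constant will depend on $u$. For $t\ge1$,
\[
|D_t-D_t^*|\le L_t|\mathbf D_{t-1}-\mathbf D^*_{t-1}|_\chi+R_t,\qquad R_t:=|A_t-A_t^*|_1|\mathbf D^*_{t-1}|_1+|B_t-B_t^*| .
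\]
By (i), $\Delta_t:=|\bX_{t-1}-\bX^*_{t-1}|_1$ satisfies $\|\Delta_t\|_q\le C\rho^t$. By (G1) and (G3), for any $\theta\in(0,1]$,
\[
|B_t-B_t^*|\le M_t\Delta_t,\qquad|A_t-A_t^*|_1\le\min\{2pL_t,M_t\Delta_t\}\le(2pL_t+M_t)\Delta_t^\theta .
\]
Put $r:=q/(1+\theta)$. H\"older's inequality gives $\|\Delta_t^\theta|\mathbf D^*_{t-1}|_1\|_r\le\|\Delta_t\|_q^\theta\,\|\,|\mathbf D^*_{t-1}|_1\|_q$. As $(L_t,M_t)$ is independent of the other factors, it follows that $\|R_t\|_r\le C'\rho^{\theta t}$.

With $r':=\min\{r,1\}\le q'$ we have $|z|_\chi^{r'}\le\sum_j\chi_j^{r'/q'}|z_j|^{r'}$. Hence \eqref{eq:K} holds with $r$ in place of $q$ and the weights $\chi_j^{r'/q'}$ on the right. For small $\theta$ these weights have sum less than $1$, and Lemma \ref{lem:fix}(b) applies to $z_t:=\|D_t-D_t^*\|_r^{r'}$. This proves the claim for $r$ close to $q$, and hence for all $r<q$. If $\partial_1G_\eps$ does not depend on $y$, then $R_t\le M_t\Delta_t$ and we may take $r=q$.
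\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor}}]
Dominated convergence gives $\omega(h)\to0$, and under (G2) we have $\omega(h)\le h\|\,|D_0|_\infty\|_q$. Put $z_t:=\|X_{t,n}-\tilde X_t(\max\{t/n,0\})\|_q^{q'}$, which vanishes for $t\le0$. By \eqref{eq:K},
\[
z_t\le\sum_j\chi_j\big(z_{t-j}+\omega(p/n)^{q'}\big),\qquad t=1,\dots,n,
\]
so $z_t\le\frac\kappa{1-\kappa}\,\omega(p/n)^{q'}$ by induction. In particular the $X_{t,n}$ are bounded in $L^q$. The bound on their dependence measure now follows as in Theorem \ref{thm:der}(i). For $q\ge2$ we have thus verified (A1) and (A2)(b).
\end{proof}

\section{Supplement B}

This supplement gives the counterexample. Its mechanism is that one large innovation makes $D_t$ large and at the same time magnifies a small perturbation of $\tilde X_t$ to order one.

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:ce}}]
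Let
\[
G_\eps(y,u):=\eps\,(g(y)+u),\qquad g(y):=1+2y+\sin y .
\]
Let the law of $\eps_0$ have density $f(s):=(100\,s^3\log^2s)^{-1}$ on $[e,\infty)$, with the remaining mass at $1/10$. Then $\IE\eps_0^2\le1/50$. Assumption \ref{ass:G} holds with $q=2$, $\chi_1=1/2$, $L(\eps)=6|\eps|$ and $M(\eps)=2|\eps|$. Hence (L1)--(L3) of \cite{DRW} hold, where (L3)(a) is the inequality $\|L_0\|_1\le1$. Their condition (L4), H\"older continuity in $u$, holds because $\partial_2G_\eps=\eps$.

Fix $u$. The iterations $T^n0$ that construct $\tilde X_t$ and $Q_t$ are nonnegative, so $\tilde X_t\ge0$ and $D_t\ge0$. We can therefore write $\tilde X_t=\eps_tV_t$ and $D_t=\eps_tW_t$ with the $\sF_{t-1}$-measurable variables
\[
V_t:=g(\tilde X_{t-1})+u\ge1,\qquad W_t:=g'(\tilde X_{t-1})D_{t-1}+1\ge1 .
\]
Let $k\ge1$ and abbreviate $V=V_k$, $W=W_k$. Then
\[
D_{k+1}-D_{k+1}^*=\eps_{k+1}\eps_k\,h(\eps_k),\qquad h(s):=(2+\cos sV)W-(2+\cos sV^*)W^*,
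\]
and the random function $h$ is independent of $(\eps_k,\eps_{k+1})$.

The event $\Omega_0:=\{|\eps_0-\eps_0^*|\ge1\}$ has positive probability, and on it $|\tilde X_0-\tilde X_0^*|\ge1$. Since $g'\ge1$ and $\eps_t\ge1/10$, we have $|V-V^*|\ge10^{-k}$ on $\Omega_0$. Fix an outcome in $\Omega_0$, and suppose by symmetry that $W\ge W^*$. Then
\[
h(s)\cos sV=\frac W2+2(W-W^*)\cos sV+\frac W2\cos2sV-\frac{W^*}2\big(\cos s(V+V^*)+\cos s(V-V^*)\big).
\]
The four cosines on the right have frequencies of modulus at least $10^{-k}$, and the moduli of their coefficients sum to at most $4W$. If $T\ge32\cdot10^k$, each of these cosines has average at most $1/16$ in modulus over $[T,2T]$. So the average of $h(s)\cos sV$ is at least $W/4\ge1/4$, and the Cauchy--Schwarz inequality gives $\int_T^{2T}h(s)^2ds\ge T/16$.

Take $T=2^i$ with $i\ge4k+5$. On $[T,2T]$ we have $s^2f(s)\ge(200\,T(i+1)^2)^{-1}$. Summing over $i$ gives, on $\Omega_0$,
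\[
\int_e^\infty s^2h(s)^2f(s)\,ds\ge\frac1{3200}\sum_{i\ge4k+5}\frac1{(i+1)^2}\ge\frac1{3200\,(4k+6)} .
\]
Therefore
\[
\delta_2^{D(u)}(k+1)^2\ge\frac{\IP(\Omega_0)\,\IE\eps_0^2}{3200\,(4k+6)} .\qedhere
\]
\end{proof}

\end{document}
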